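\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}_+}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dbw}{d_{BW}}
\newcommand{\ab}{\bar{\alpha}}
\newcommand{\nF}[1]{\|#1\|_F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Dimension-free inference for Bures--Wasserstein barycenters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

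\begin{abstract}
Let $Q_*$ and $\V_*$ be the Bures--Wasserstein barycenter and the Fr\'echet variance of a random covariance operator, and let $Q_n$ be the empirical barycenter. If the optimal maps from $Q_*$ to the data are bounded below by $\alpha I$, we prove that $\E\dbw^2(Q_n,Q_*)\le(2/\alpha-1)^2\V_*/n$ for every sample size and in every dimension. The constant is optimal for each $\alpha\in(0,1)$, and no upper bound on the maps is needed. If the lower bound holds only on average, we obtain dimension-free concentration inequalities and a central limit theorem in trace norm on a Hilbert space. With no regularity assumption, the bias of the empirical Fr\'echet variance is at most $4\V_*/\sqrt n$, and this order is optimal. In contrast, Wasserstein barycenters of general measures admit no dimension-free rate, even for smooth and strongly convex potentials.

\medskip\noindent
\emph{Keywords:} Bures--Wasserstein barycenter, covariance operators, central limit theorem, concentration, barrier method.
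\end{abstract}

\section{Introduction}

Positive operators serve as observations in many fields. They describe Gaussian measures, the second-order structure of functional data, and the states of quantum systems. Their dimension is often much larger than the number of observations, and it may be infinite. For a linear average in a Hilbert space this does not matter, since the mean squared error equals the variance divided by the sample size. We ask how much of this fact survives for averages in the Bures--Wasserstein geometry.

Fix a separable real or complex Hilbert space of dimension $d\le\infty$, and let $\Hp$ be its cone of positive semi-definite trace-class operators. The Bures--Wasserstein distance is given by
\[
\dbw^2(Q,S)=\tr Q+\tr S-2\tr\bigl(Q^{1/2}SQ^{1/2}\bigr)^{1/2}.
\]
Let $S,S_1,\dots,S_n$ be independent with law $\P$ on $\Hp$, and let $\E\tr S<\infty$. Put
\[
\V(Q)=\E\dbw^2(Q,S),\qquad \V_n(Q)=\frac1n\sum_{i=1}^n\dbw^2(Q,S_i).
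\]
Both functions attain their minima on $\Hp$ \citep{MPZ,SP}. We write $Q_*$ and $Q_n$ for minimizers, the second chosen measurably, and set
\[
\sigma^2=\V_*=\V(Q_*),\qquad \V_n=\V_n(Q_n).
\]
A \emph{near-barycenter} is any random $\hat Q_n\in\Hp$ with $\V_n(\hat Q_n)\le\V_n(Q_*)$. In particular, $Q_n$ is one.

Regularity is measured by
\[
\alpha(S)=\max\bigl\{a\ge0:\ (Q_*^{1/2}SQ_*^{1/2})^{1/2}\succeq aQ_*\bigr\},\qquad \ab=\E\alpha(S).
\]
For $d<\infty$ and $Q_*\succ0$, the number $\alpha(S)$ is the least eigenvalue of the optimal map $T_{Q_*}^S$, that is, of the matrix $T\succeq0$ with $TQ_*T=S$.

\begin{assumption}\label{asm}
$\E\tr S<\infty$, the barycenter $Q_*$ is injective, and $\ab>0$.
\end{assumption}

Our starting point is the work of \citet{KSS}, who assume $d<\infty$, $\E\tr S<\infty$ and $\P(S\succ0)>0$. Their Theorem~2.1 shows that then $Q_*\succ0$. In finite dimension Assumption~\ref{asm} is therefore equivalent to theirs. They prove that $\sqrt n(Q_n-Q_*)$ is asymptotically normal. For sub-Gaussian $\sqrt{\tr S}$ and $n\ge c_Q^2(d+t)^2$ they also prove
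\begin{equation}\label{eq:KSS}
\P\Bigl\{\dbw(Q_n,Q_*)\ge\frac{c_Q\|Q_*\|^{1/2}}{\sqrt n}(d+t)\Bigr\}\le 2d^2e^{-nt_F}+e^{-t^2/2}+\P(S\nsucc0)^n,
\end{equation}
where $c_Q$ and $t_F$ depend on $\P$.

\subsection{Contribution of the present study}

\paragraph{Mean squared error of $Q_n$.}
Suppose that $\alpha(S)\ge\alpha>0$ almost surely. Theorem~\ref{thm:mse} states that
\[
\E\dbw^2(Q_n,Q_*)\le\Bigl(\frac2\alpha-1\Bigr)^2\frac{\sigma^2}{n}\qquad\text{for all } n\ge1 \text{ and } d\le\infty,
\]
and that the constant is the best possible. The closest earlier bound is due to \citet{LPRS}. It requires $\alpha I\preceq T_{Q_*}^S\preceq\beta I$ with $\beta-\alpha<1$. We remove the upper bound altogether. Proposition~\ref{prop:W} shows that this cannot be done for general measures in the Wasserstein space.

\paragraph{Central limit theorem and concentration of $Q_n$.}
Theorem~\ref{thm:clt} proves asymptotic normality in trace norm for $d\le\infty$, with convergence of the mean squared error, under Assumption~\ref{asm} alone. Theorem~\ref{thm:conc} replaces \eqref{eq:KSS} by
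\[
\P\Bigl\{\dbw(Q_n,Q_*)\ge\frac{20(\sigma+Kt)}{\ab\sqrt n}\Bigr\}\le e^{-t^2/2},
\]
where $K$ is the sub-Gaussian norm of $\dbw(S,Q_*)$. This bound has no dimension factor, no condition on $n$ and no remainder terms.

\paragraph{Bias and central limit theorem for $\V_n$.}
Theorem~\ref{thm:var} gives $0\le\V_*-\E\V_n\le4\V_*/\sqrt n$ for every $\P$ with $\E\tr S<\infty$.

\medskip
The usual proofs need the average of the optimal maps to be close to $I$ in operator norm, and this is where the dimension enters. We instead modify the maps one at a time so that their sum stays below a barrier. The expected cost of the modification depends on the data only through $\sigma^2$. Barriers of this kind come from \citet{BSS}. The idea of controlling the expected inverse of the gap to the barrier appears in \citet{CMP}.

Section~\ref{sec:results} states the results, and Section~\ref{sec:connection} relates them to other work. Section~\ref{sec:examples} contains the lower bounds. The upper bounds and limit theorems are proved in the appendices.

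\section{Results}\label{sec:results}

\subsection{Bures--Wasserstein distance}

The operator, Hilbert--Schmidt and trace norms are denoted by $\|\cdot\|$, $\nF{\cdot}$ and $\|\cdot\|_1$. Hilbert--Schmidt operators form a real Hilbert space with $\ip YA=\operatorname{Re}\tr Y^*A$. For such operators put $\delta(Y,A)=\dbw(YY^*,AA^*)$. We use the Procrustes formulas \citep{BJL,MPZ}
\begin{equation}\label{eq:proc}
\delta^2(Y,A)=\nF Y^2+\nF A^2-2\|Y^*A\|_1=\inf_{U\text{ unitary}}\nF{Y-AU}^2,
\qquad
\|Y^*A\|_1=\max_{\|U\|\le1}\ip Y{AU}.
\end{equation}
We say that $A$ is a \emph{root} of $S$ if $AA^*=S$, and that $A$ is \emph{aligned} with $X$ if $X^*A\succeq0$. The following facts are standard.

\begin{lemma}\label{lem:root}
Let $X$ be a Hilbert--Schmidt operator which is injective and has dense range. Every $S\in\Hp$ has a unique root $A$ aligned with $X$. It satisfies $X^*A=(X^*SX)^{1/2}$ and $\delta(X,A)=\nF{A-X}$. If $XX^*$ is a barycenter of $\P$, then $\E A=X$.
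\end{lemma}

Unless stated otherwise, $X=Q_*^{1/2}$, and $A,A_i$ are the roots of $S,S_i$ aligned with $X$. Thus
\[
XA\succeq\alpha(S)X^2,\qquad \E A=X,\qquad \E\nF{A-X}^2=\sigma^2,\qquad \ab\le1 .
\]
The covariance operator of $A$ is denoted by $\bm\Sigma$, so that $\tr\bm\Sigma=\sigma^2$.

\subsection{Mean squared error of $Q_n$}

\begin{theorem}[Sharp bound on the mean squared error]\label{thm:mse}
Let Assumption~\ref{asm} hold, and let $\alpha(S)\ge\alpha>0$ almost surely. Then for all $n\ge1$
\[
\E\dbw^2(Q_n,Q_*)\le\Bigl(\frac2\alpha-1\Bigr)^2\frac{\sigma^2}n, \tag{A}
\]
and every near-barycenter satisfies
\[
\E\dbw^2(\hat Q_n,Q_*)\le\frac{4}{\alpha^2}\,\frac{\sigma^2}n. \tag{B}
\]
For each $\alpha\in(0,1)$, both constants are the smallest ones valid for all $\P$ and $n$, even when $d=2$.
\end{theorem}

As $\alpha\to1$, the constant in (A) tends to its Hilbert space value $1$. The hypothesis can be checked without knowing $Q_*$. Indeed, $Q_*=(\E A)(\E A)^*\preceq\E S$, so operator monotonicity of the square root gives
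\begin{equation}\label{eq:suff}
S\succeq c\,\E S\quad\Longrightarrow\quad S\succeq c\,Q_*\quad\Longrightarrow\quad\alpha(S)\ge\sqrt c .
\end{equation}

\begin{corollary}\label{cor:kappa}
Let Assumption~\ref{asm} hold, and let $R\preceq S\preceq\kappa R$ almost surely for a fixed $R\in\Hp$. Then $\E\dbw^2(Q_n,Q_*)\le(2\sqrt\kappa-1)^2\sigma^2/n$.
\end{corollary}

\subsection{Convergence of $Q_n$ and $\dbw(Q_n,Q_*)$}

The tangent space $\mathcal T$ at $Q_*$ consists of the Hilbert--Schmidt operators $\Gamma$ for which $X\Gamma$ is self-adjoint. It contains $A-X$. The role of the Hessian of $\V/2$ is played by the self-adjoint operator $\bm F$ defined by
\begin{equation}\label{eq:F}
\ip{XM}{\bm F(XM)}=\E\inf_{\Omega^*=-\Omega}\nF{(XA)^{1/2}(M-\Omega)}^2 ,
\end{equation}
where $M$ and $\Omega$ are bounded operators. We check in Appendix~\ref{app:clt} that $\bm F$ preserves $\mathcal T$, and that its spectrum there lies in $[\ab,1]$. Put $\bm\Xi=\bm F^{-1}\bm\Sigma\bm F^{-1}$ on $\mathcal T$.

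\begin{theorem}[Central limit theorem]\label{thm:clt}
Let Assumption~\ref{asm} hold, and let $\Gamma_\infty\sim\mathcal N(0,\bm\Xi)$. Then, in the Banach space of trace-class operators,
\[
\sqrt n\,(Q_n-Q_*)\rightharpoonup\Gamma_\infty Q_*^{1/2}+Q_*^{1/2}\Gamma_\infty^*. \tag{A}
\]
Moreover,
\[
\sqrt n\,\dbw(Q_n,Q_*)\rightharpoonup\nF{\Gamma_\infty},\qquad n\,\E\dbw^2(Q_n,Q_*)\to\tr\bm\Xi\le\sigma^2/\ab^2. \tag{B}
\]
\end{theorem}

\citet{SP} prove a central limit theorem in Hilbert space under a two-sided condition. They assume that $c(S)R\preceq S\preceq C(S)R$ almost surely, with $R$ injective, $c(S)>0$ and $\E C(S)<\infty$, and they show that $Q_*$ is then injective. By \eqref{eq:suff}, their condition implies Assumption~\ref{asm}. The converse fails: Assumption~\ref{asm} imposes no upper bound, and it allows $S$ to be singular with any probability less than one.

\subsection{Concentration of $Q_n$}

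\begin{theorem}[Dimension-free concentration]\label{thm:conc}
Let Assumption~\ref{asm} hold, let $\hat Q_n$ be a near-barycenter, and let $n\ge1$, $t>0$.
\begin{enumerate}
\item[(A)] For every $p\ge2$,
\[
\bigl(\E\dbw^p(\hat Q_n,Q_*)\bigr)^{1/p}\le\frac{60\sqrt{p-1}}{\ab\sqrt n}\bigl(\E\dbw^p(S,Q_*)\bigr)^{1/p}.
\]
\item[(B)] If $\E\exp\bigl(\dbw^2(S,Q_*)/K^2\bigr)\le2$, then
\[
\P\Bigl\{\dbw(\hat Q_n,Q_*)\ge\frac{20(\sigma+Kt)}{\ab\sqrt n}\Bigr\}\le e^{-t^2/2}.
\]
\item[(C)] If $\dbw(S,Q_*)\le b$ almost surely, then with probability at least $1-2e^{-t^2}$
\[
\dbw(\hat Q_n,Q_*)\le\mathtt C\Bigl(\frac{\sigma+\|\bm\Sigma\|^{1/2}t}{\ab\sqrt n}+\frac{bt^2}{\ab^2n}\Bigr),
\]
where $\mathtt C$ is an absolute constant.
\end{enumerate}
\end{theorem}

A finite $K$ exists exactly when $\sqrt{\tr S}$ is sub-Gaussian, so (B) needs nothing beyond the hypotheses of \eqref{eq:KSS}. The factor $1/\ab$ in (A) is optimal for $p=2$ by Theorem~\ref{thm:mse}. The numerical constants are not optimized, and we do not know whether Theorem~\ref{thm:mse} holds verbatim with $\ab$ in place of $\alpha$.

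The constant in \eqref{eq:KSS} involves the least eigenvalue of the Hessian, which can be much larger than $\ab$. So \eqref{eq:KSS} may be the smaller bound when $n$ is large compared with $d$. Section~\ref{sec:hess} shows that the Hessian alone cannot give a dimension-free bound.

The results extend to constrained barycenters.

\begin{corollary}[Convex constraints]\label{cor:constr}
Let $d<\infty$, $\E\tr S<\infty$ and $\P(S\succ0)>0$. Let $Q_*$ and $Q_n$ now minimize $\V$ and $\V_n$ over a closed convex set $\mathcal K\subset\Hp$, and suppose that $Q_*\succ0$. Put $T=T_{Q_*}^S$ and $\bar T=\E T$. Then Theorem~\ref{thm:mse}(B) and Theorem~\ref{thm:conc}(A),(B) hold for $Q_n$ after the substitutions
\[
\alpha(S)\to\lambda_{\min}(\bar T)\,\lambda_{\min}(\bar T^{-1}T),\qquad
\dbw(S,Q_*)\to\nF{(T-\bar T)Q_*^{1/2}}.
\]
Here $\sigma^2$ becomes the second moment of the last quantity, which is at most $\V(Q_*)$.
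\end{corollary}

By \citet[Theorem 2.1]{KSS}, the condition $Q_*\succ0$ holds when $\mathcal K$ is an affine section of $\Hp$ that contains a positive definite matrix. The constant $4/\alpha^2$ is optimal already for such sections, see Section~\ref{sec:sharp}.

\subsection{Bias and central limit theorem for $\V_n$}

\begin{theorem}[Empirical Fr\'echet variance]\label{thm:var}
For every $\P$ with $\E\tr S<\infty$ and every $n\ge1$,
\[
0\le\V_*-\E\V_n\le4\V_*/\sqrt n .
\]
For no $n$ can the constant $4$ be replaced by a number less than $1$. Under Assumption~\ref{asm} the bias is also at most $120\,\V_*/(\ab n)$. If in addition $\E(\tr S)^2<\infty$, then
\[
\sqrt n(\V_n-\V_*)\rightharpoonup\mathcal N\bigl(0,\Var\dbw^2(Q_*,S)\bigr).
\]
\end{theorem}

\section{Connection to other problems}\label{sec:connection}

\subsection{Connection to Wasserstein barycenters}

For Gaussian measures the $2$-Wasserstein distance satisfies
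\[
W_2^2\bigl(\mathcal N(m,S),\mathcal N(m',S')\bigr)=|m-m'|^2+\dbw^2(S,S').
\]
The barycenter in the sense of \citet{AC} of a random Gaussian measure $\mathcal N(m,S)$ is $\mu_*=\mathcal N(\E m,Q_*)$. Theorem~\ref{thm:mse} therefore gives $\E W_2^2(\mu_n,\mu_*)\le(2/\alpha-1)^2\V_*/n$, where $\V_*$ is now the variance with respect to $W_2$.

For general measures, slower rates are obtained by \citet{ALP} and \citet{CDM}. \citet{LPRS} reach a dimension-free parametric rate when the potentials from $\mu_*$ are $\alpha$-strongly convex and $\beta$-smooth with $\beta-\alpha<1$. Their master theorem gives the constant $4/(1-\beta+\alpha)^2$, which exceeds $(2/\alpha-1)^2$ because $\beta\ge1$. The quantity $\ab$ is the constant in the variance inequality of \citet{CMRS}.

In the setting of Corollary~\ref{cor:kappa} with $R$ a multiple of $I$, \citet{ACGS} prove the bound $96\kappa^{7/2}\sigma^2/n$ for stochastic gradient descent. In that setting Euclidean strong convexity also gives a dimension-free bound for $Q_n$, with a higher power of $\kappa$ than ours. \citet{JS} derive an asymptotic dimension-free inequality of Hoeffding type from a large deviations principle. Gaussian approximation in finite dimension is studied in \citet{KSSb}.

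One might hope that Theorem~\ref{thm:mse} holds in the whole Wasserstein space, at least with a constant depending on $\alpha$ and $\beta$. It does not.

\begin{proposition}\label{prop:W}
There is $c>0$ with the following property. For every $n$ there are $d<\infty$ and a random measure $\mu$ on $\R^d$, with a unique barycenter $\mu_*$ and variance $\V_*\in(0,\infty)$, such that
\begin{enumerate}
\item[(i)] $\mu$ is the image of $\mu_*$ under the gradient of a $\frac1{10}$-strongly convex and $\frac94$-smooth function;
\item[(ii)] every empirical barycenter satisfies $\E W_2^2(\mu_n,\mu_*)\ge c\,\V_*$.
\end{enumerate}
\end{proposition}

\subsection{Connection to quantum mechanics}

Let $S$ be a random density matrix, and let $\mathcal K=\{Q\succeq0:\tr Q=1\}$. The first-order condition makes $\bar T$ a multiple of $I$. The regularity parameter in Corollary~\ref{cor:constr} is then simply $\lambda_{\min}(T_{Q_*}^S)$. In particular, if $S\succeq Q_*/\kappa$ almost surely, then
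\[
\E\dbw^2(Q_n,Q_*)\le4\kappa\V(Q_*)/n\le8\kappa/n .
\]
For fixed $\kappa$, the number of states needed to estimate the mean state does not grow with the number of qubits.

\section{Examples}\label{sec:examples}

The first three examples have the form $S=TQ_*T$ with $Q_*\succ0$, $T\succeq0$ and $\E T=I$. Then $T=T_{Q_*}^S$. The gradient $I-\E T$ of the convex function $\V$ vanishes at $Q_*$, so $Q_*$ is a barycenter.

\subsection{Optimality of the constants in Theorem~\ref{thm:mse}}\label{sec:sharp}

We build a distribution for which one rare observation makes the barycenter jump.

\paragraph{A deterministic problem.}
Fix $\alpha<a<b<1$ and $\varepsilon>0$, and then take $s>0$ small. In $\R^2$ put
\[
x=(1,s),\quad v_1=(1,as),\quad v_2=(0,(1-a)s),\quad v_3=s(\varepsilon,-b),
\]
and let $g(Q)=\tr Q-2\sum_j(v_j^*Qv_j)^{1/2}$. Set
\[
y=v_1-v_2+v_3=\bigl(1+\varepsilon s,\,-(1+b-2a)s\bigr),\qquad N=\sum_j\frac{v_jv_j^*}{|v_j^*y|}.
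\]
For small $s$ the signs of $v_j^*y$ are $+,-,+$, so $Ny=y$. As $s\to0$ we have $\tr N\to1+(1-a)/(1+b-2a)<2$. Hence the second eigenvalue of $N$ is less than $1$. The inequality $2(v^*Qv)^{1/2}\le v^*Qv/|v^*y|+|v^*y|$ gives
\[
g(Q)\ge\tr(I-N)Q-|y|^2\ge-|y|^2,
\]
with equality throughout only for $Q=yy^*$. So $yy^*$ is the unique minimizer of $g$, and
\begin{equation}\label{eq:ratio1}
\frac{\dbw^2(yy^*,xx^*)}{|v_3|^2}=\frac{|y-x|^2}{|v_3|^2}=\frac{\varepsilon^2+(2+b-2a)^2}{\varepsilon^2+b^2}.
\end{equation}

Now restrict $g$ to matrices with diagonal $(1,s^2)$ and off-diagonal entry $sz$, where $|z|\le1$. With $u=\operatorname{Re}z$,
\[
g=\mathrm{const}-2(1+2as^2u+a^2s^4)^{1/2}-2s(\varepsilon^2-2\varepsilon bsu+b^2s^2)^{1/2}.
\]
Thus $\partial_ug=2(b-a+o(1))s^2>0$ uniformly in $u$. The unique minimizer is $y'y'^*$ with $y'=(1,-s)$, and
\begin{equation}\label{eq:ratio2}
\dbw^2(y'y'^*,xx^*)/|v_3|^2=4/(\varepsilon^2+b^2).
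\end{equation}

\paragraph{The distribution.}
Put $W=v_3v_3^*/(v_3^*x)$, so that $W\succeq0$ and $Wx=v_3$. Let $\chi$ and $\chi'$ be independent Bernoulli variables with means $\gamma$ and $\gamma/n$. Define
\[
Q_*=xx^*+I/n,\qquad T=\diag\bigl(1,\ a+(1-a)\chi/\gamma\bigr)+(n\chi'-\gamma)W .
\]
Then $\E T=I$, and $T\succeq\alpha I$ for small $\gamma$. Also $\sigma^2/n\to\gamma|v_3|^2$ as $n\to\infty$.

Consider the event that exactly one $\chi_i'$ equals $1$ and $|n^{-1}\sum_i\chi_i-\gamma|\le n^{-1/4}$. Its probability tends to $\gamma e^{-\gamma}$. On this event $\V_n(Q)-n^{-1}\sum_i\tr S_i$ converges locally uniformly to the function obtained from $g$ by replacing $v_1$ and $v_2$ with
\[
(1-\gamma)(v_1-\gamma v_3)\quad\text{and}\quad v_2+\gamma(v_1-\gamma v_3).
\]
The minimizers stay bounded. Let $n\to\infty$ and then $\gamma\to0$. Uniformly on the event, $Q_n$ tends to $yy^*$, and the minimizer of $\V_n$ over $\{Q\succeq0:\diag Q=\diag Q_*\}$ tends to $y'y'^*$. The latter minimizer is a near-barycenter.

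For these two estimators, the lower limit of $n\E\dbw^2(\cdot,Q_*)/\sigma^2$ is therefore at least \eqref{eq:ratio1} and \eqref{eq:ratio2}, respectively. Letting $\varepsilon\to0$ and $a,b\to\alpha$ gives $(2/\alpha-1)^2$ and $4/\alpha^2$.

\subsection{The Hessian does not control the error}\label{sec:hess}

Let $Q_*=I/d$ and $T=\diag(\tau_1,\dots,\tau_d)$, with $\tau_j$ independent and uniform on $\{0,2\}$. Then $\sigma=1$. For self-adjoint $M$, the form \eqref{eq:F} equals
\[
\frac1d\sum_{j,k}\E\frac{2\tau_j\tau_k}{\tau_j+\tau_k}|M_{jk}|^2,\qquad\text{with } 0/0=0 .
\]
So $\bm F\succeq\frac12$ on $\mathcal T$, although $\ab=2^{1-d}$.

Fix $n$ and let $d\to\infty$. With probability tending to one, all but $o(d)$ indices split into pairs $\{j,k\}$ such that $\tau_j\ne\tau_k$ in every observation. For such a pair, $\V_n(Q)$ does not depend on $Q_{jk}$. By convexity and invariance under sign changes, $\V_n$ has a diagonal minimizer. Setting $Q_{jk}=Q_{kj}=(Q_{jj}Q_{kk})^{1/2}$ for all pairs gives another minimizer $Q_n$, of rank at most $d/2+o(d)$. By \eqref{eq:proc}, $\dbw^2(Q_n,Q_*)\ge\frac12-o(1)$.

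\subsection{The lower bound in Theorem~\ref{thm:var}}\label{sec:cliff}

Let $\gamma_1,\dots,\gamma_m$ be anticommuting real symmetric involutions of size $d=2^m$, with $m\ge2$. They have trace zero. Let $Q_*=I/d$, and let $T-I$ be uniform on $\{\pm\gamma_j\}$. Then $\tr S=2$ and $\V_n\le\V_n(Q_*)=\V_*=1$.

As $m\to\infty$, the $n$ observed indices are distinct with probability tending to one. In that case $H=n^{-1/2}\sum_i(T_i-I)$ satisfies $H^2=I$ and $T_i(I+H)T_i=cT_i^2$, where $c=1+n^{-1/2}$. For $Q=c(I+H)/d$ this gives $\tr(S_i^{1/2}QS_i^{1/2})^{1/2}=c$. Hence $\V_n\le2+c-2c=1-n^{-1/2}$.

\subsection{Proof of Proposition~\ref{prop:W}}

The construction is suggested by the correlated sampling problem, see \citet{BGHKRS}. Let $e_1,f_1,\dots,e_N,f_N$ be an orthonormal basis of $\R^{2N}$, and let $\tau$ be uniform on $\{\pm1\}^N$. Put
\[
L^2=\tfrac54,\qquad g_k=e_k+L\tau_kf_k,\qquad\psi(x)=\max_k\ip x{g_k}-\tfrac12 .
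\]

We first show that $\E\psi(x)\le|x|^2/2$. Let $k(\tau)$ be a maximizing index, and put $p_k=\P\{k(\tau)=k\}$ and $m_k=\E\tau_k\mathbf 1\{k(\tau)=k\}$. Since $|m_k|\le\min(p_k,1-p_k)$,
\[
m_k^2\le\frac{|m_k|}{1-|m_k|}\,p_k(1-p_k),
\]
and the fraction is at most $1$. For $j\ne k$ we have $|m_j|+|m_k|\le\frac34$, because $\frac34$ is the probability that at least one of $\tau_j,\tau_k$ has a prescribed sign. So the fraction is at most $\frac35$ for all indices but one. Each single term satisfies $p_k(1-p_k)\le\sum_{j\ne k}p_j(1-p_j)$. It follows that $\sum_km_k^2\le\frac45\sum_kp_k(1-p_k)$. Thus
\[
|\E g_{k(\tau)}|^2=\sum_kp_k^2+L^2\sum_km_k^2\le1,
\]
and $\E\psi(x)\le|x|-\frac12\le|x|^2/2$.

Put $\ell=\frac9{10}L>1$. Let $\mu_*$ be uniform on the points $e_k$, and let $\mu$ be uniform on the points $y_k=e_k+\ell\tau_kf_k$. Then $W_2(\mu,\mu_*)=\ell$. Expanding the squares gives
\[
|x-y_k|^2\ge\ell^2+\tfrac9{10}\bigl(|x|^2-2\psi(x)\bigr)+\tfrac1{10}|x-e_k|^2 .
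\]
Hence $\E W_2^2(\nu,\mu)\ge\ell^2+\frac1{10}W_2^2(\nu,\mu_*)$ for every $\nu$. So $\mu_*$ is the unique barycenter, and $\V_*=\ell^2$.

The Moreau envelope $\tilde\psi(x)=\min_z\{\psi(z)+\frac98|x-z|^2\}$ is convex and $\frac94$-smooth. Since $g_k\in\partial\psi(e_k-\frac49g_k)$, we have $\nabla\tilde\psi(e_k)=g_k$. The function $\frac1{20}|x|^2+\frac9{10}\tilde\psi(x)$ proves (i).

Fix $n$ and let $N\to\infty$. With probability tending to one, all but $o(N)$ indices split into pairs $\{j,k\}$ with $\tau_j=-\tau_k$ in every observation. For each pair, replace the atoms $e_j,e_k$ of $\mu_*$ by the two points $\frac12(e_j+e_k)\pm\frac\ell2(f_j+f_k)$. In every observation these can be matched with $y_j,y_k$ at squared distance $(1+\ell^2)/2$. So $\V_n\le(1+\ell^2)/2+o(1)$, whereas $\V_n(\mu_*)=\ell^2$. The triangle inequality gives
\[
W_2(\mu_n,\mu_*)\ge\ell-\bigl((1+\ell^2)/2\bigr)^{1/2}-o(1).
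\]
This proves (ii), since $\ell>1$. \qed

\appendix

\section{Proof of the bound on the mean squared error}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
Take the polar decomposition $S^{1/2}X=U(X^*SX)^{1/2}$ and put $A=S^{1/2}U$. Then $X^*A=(X^*SX)^{1/2}$. Since $X$ has dense range, $UU^*$ projects onto the closure of the range of $S^{1/2}$, so $AA^*=S$. Any aligned root satisfies $(X^*A)^2=X^*SX$, and $X^*$ is injective. This gives uniqueness. The formula for the distance follows from \eqref{eq:proc}. Finally, $\V(YY^*)\le\E\nF{A-Y}^2$, with equality at $Y=X$. If $XX^*$ is a barycenter, then $X$ minimizes the right-hand side, and so $X=\E A$.
\end{proof}

\subsection{A barrier for the optimal maps}

\begin{lemma}\label{lem:barrier}
Let $d<\infty$, and let $T_1,\dots,T_n\succeq0$ be independent with $\E T_i\preceq I$. Fix $\lambda>0$, and put $\eta=1/(\lambda+1)$ and $\theta=1-\eta$. Starting from $G_0=\lambda I$, define
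\[
R_i=(G_{i-1}+I)^{-1},\qquad \tilde T_i=T_i(R_iT_i+\theta I)^{-1},\qquad G_i=G_{i-1}+I-\tilde T_i .
\]
These matrices are well defined and self-adjoint, and they have the following properties:
\begin{enumerate}
\item[(I)] $G_i\succ0$ and $G_n+\sum_{i=1}^n\tilde T_i=(n+\lambda)I$;
\item[(II)] $T_i(I+T_i)^{-1}\preceq\tilde T_i\preceq R_i^{-1}$ and $T_i-T_iR_iT_i\preceq\tilde T_i\preceq\theta^{-1}T_i$;
\item[(III)] $\E G_i^{-1}\preceq\lambda^{-1}I$ and $\E R_i\preceq\eta I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $G_{i-1}\succ0$, so that $0\prec R_i\preceq I$. The matrix $R_iT_i$ has nonnegative spectrum. Hence $\tilde T_i$ is well defined and continuous in $T_i$. For invertible $T_i$ we have $\tilde T_i=(R_i+\theta T_i^{-1})^{-1}$. This gives (II), because $\theta\le1$ and $(R_i+T_i^{-1})^{-1}\succeq T_i-T_iR_iT_i$. It also gives $G_i=R_i^{-1}-\tilde T_i=\theta R_i^{-1}T_i^{-1}\tilde T_i$, that is,
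\begin{equation}\label{eq:Ginv}
G_i=\bigl(R_i+\theta^{-1}R_iT_iR_i\bigr)^{-1}.
\end{equation}
By continuity, (II) and \eqref{eq:Ginv} hold for singular $T_i$ too. Now (I) follows by induction.

By \eqref{eq:Ginv}, $G_i^{-1}$ is affine in $T_i$. Its conditional mean given $T_1,\dots,T_{i-1}$ is therefore at most $R_i+\theta^{-1}R_i^2$. For $g>0$ and $s=1/(g+1)$ we have
\[
s+\frac{s^2}\theta=\frac1g+s^2\Bigl(\frac1\lambda-\frac1g\Bigr)\le\frac1g+\eta^2\Bigl(\frac1\lambda-\frac1g\Bigr),
\qquad
s\le\eta+\theta^2\Bigl(\frac1g-\frac1\lambda\Bigr).
\]
The first inequality holds because $s-\eta$ and $1/\lambda-1/g$ have opposite signs. The second is the tangent bound for the concave function $z\mapsto z/(1+z)$ at $z=1/\lambda$. Apply both to the eigenvalues of $G_{i-1}$ and take expectations:
\[
\E G_i^{-1}\preceq(1-\eta^2)\E G_{i-1}^{-1}+\eta^2\lambda^{-1}I,\qquad
\E R_i\preceq\eta I+\theta^2\bigl(\E G_{i-1}^{-1}-\lambda^{-1}I\bigr).
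\]
Induction gives (III).
\end{proof}

\subsection{Properties of $\V_n(Q)$}

In the next lemma the base point $X$ need not be a root of the barycenter. For $A_i$ aligned with $X$, put
\[
\Phi(Y)=\sum_{i=1}^n\bigl(\delta^2(X,A_i)-\delta^2(Y,A_i)\bigr),\qquad
\rho_i(Y)=\nF{Y-A_i}^2-\delta^2(Y,A_i)=2\|Y^*A_i\|_1-2\ip Y{A_i}.
\]
Then $\rho_i\ge0$, and
\begin{equation}\label{eq:hug}
\Phi(Y)=2\sum_{i=1}^n\ip{A_i-X}{Y-X}-n\nF{Y-X}^2+\sum_{i=1}^n\rho_i(Y).
\end{equation}
This decomposition corresponds to the hugging function of \citet{LPRS}.

\begin{lemma}\label{lem:key}
Let $d\le\infty$, and let $X$ be a Hilbert--Schmidt operator which is injective and has dense range. Let $(A,a)$ and $(A_i,a_i)$, $i\le n$, be i.i.d.\ pairs such that
\[
\E\nF A^2<\infty,\qquad a\ge0,\qquad X^*A\succeq aX^*X,\qquad\E X^*A\preceq X^*X .
\]
Put $h=\sum_ia_i/(1+a_i)$. For each $\lambda>0$ there are random variables $C,C'\ge0$ such that, for all $Y$ aligned with $X$ and $r=\nF{Y-X}$,
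\begin{align}
\Phi(Y)&\le C+\lambda r^2,\label{eq:k1}\\
\Phi(Y)&\le2C+(\lambda-h/2)r^2,\label{eq:k2}\\
\sum_i\rho_i(Y)&\le(n+\lambda-h)r^2+4r\sqrt{(n+\lambda)C'}.\label{eq:k3}
\end{align}
If $\E A=X$, then
\begin{equation}\label{eq:EC}
\E C\le n\lambda^{-1}\E\nF{A-X}^2 .
\end{equation}
In general, for every measurable operator-valued $N=N(A)$ with $\|N\|\le J$,
\begin{equation}\label{eq:EC'}
\frac{\E C'}3\le\frac n\lambda\E\nF{A-XN}^2+\frac{n^2J^2}{\lambda^2}\Bigl(\nF X\nF{X-\E A}+\frac{\E\nF A^2}\lambda\Bigr)+\frac{n(J+1)^2}{\lambda^2}\nF X^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Reduction to finite dimension.}
Multiplying $X$, $A$ and $Y$ on the right by one unitary, and conjugating $N$ by it, we may assume that $X$ is positive. Let $P_k$ project onto the first $k$ eigenvectors of $X$. Replace each of $X,A,Y,N$ by its compression $P_k(\cdot)P_k$. Since $P_k$ commutes with $X$, the hypotheses and the alignment are preserved. The right-hand sides of \eqref{eq:EC} and \eqref{eq:EC'} do not increase. The compressions of $X,A,Y$ converge in $\nF\cdot$. We may thus take for $C$ and $C'$ the lower limits of their finite-dimensional versions, and apply Fatou's lemma.

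\emph{The pathwise bounds.}
Let $d<\infty$ and $T_i=A_iX^{-1}$. Then $T_i\succeq a_iI$ and $\E T_i\preceq I$. Apply Lemma~\ref{lem:barrier}, and put
\[
B_i=R_iA_i+\theta X\quad(1\le i\le n),\qquad A_0=\lambda X,\quad\tilde T_0=G_n,\quad B_0=\lambda G_n^{-1}X .
\]
Then $\tilde T_iB_i=A_i$ for $0\le i\le n$, and $\sum_{i=0}^n\tilde T_i=(n+\lambda)I$. Define
\[
c_i=\nF{\tilde T_i^{1/2}(B_i-X)},\qquad C=\sum_{i=0}^nc_i^2,\qquad C'=\sum_{i=1}^nc_i^2 .
\]
Consider the pseudometrics $\delta_i(Y,Y')=\delta(\tilde T_i^{1/2}Y,\tilde T_i^{1/2}Y')$. By \eqref{eq:proc},
\begin{equation}\label{eq:di}
\delta_i^2(Y,B_i)=\ip Y{\tilde T_iY}+\ip{B_i}{A_i}-2\|Y^*A_i\|_1 .
\end{equation}
In particular $\delta_i(X,B_i)=c_i$, because $XA_i\succeq0$. Sum \eqref{eq:di} over $0\le i\le n$, and subtract the same sum at $Y=X$. This gives the identity
\begin{equation}\label{eq:id}
\Phi(Y)=C+\lambda r^2-\sum_{i=0}^n\delta_i^2(Y,B_i),
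\end{equation}
and \eqref{eq:k1} follows.

For $i\ge1$ put $w_i=\delta_i(Y,X)$ and $v_i=\nF{\tilde T_i^{1/2}(Y-X)}$. Since $\tilde T_i\succeq\frac{a_i}{1+a_i}I$, formula \eqref{eq:proc} yields
\[
\frac{a_i}{1+a_i}r^2\le w_i^2\le v_i^2,\qquad\sum_{i=1}^nv_i^2\le(n+\lambda)r^2 .
\]
By the triangle inequality, $\delta_i^2(Y,B_i)\ge(w_i-c_i)^2\ge w_i^2/2-c_i^2$. With \eqref{eq:id} this proves \eqref{eq:k2}. Next,
\[
\rho_i(Y)=\nF{\tilde T_i^{1/2}(Y-B_i)}^2-\delta_i^2(Y,B_i)\le(v_i+c_i)^2-(w_i-c_i)^2\le v_i^2-w_i^2+4c_iv_i .
\]
Summation and the Cauchy--Schwarz inequality give \eqref{eq:k3}.

\emph{Proof of \eqref{eq:EC}.}
We have $C=(n+\lambda)\nF X^2+\sum_{i=0}^n\ip{B_i-2X}{A_i}$. The matrix $R_i$ is independent of $A_i$. By Lemma~\ref{lem:barrier}(III), for $i\ge1$,
\[
\E\ip{B_i}{A_i}\le\eta\E\nF A^2+\theta\nF X^2=\nF X^2+\eta\E\nF{A-X}^2,\qquad\E\ip{B_0}{A_0}\le\lambda\nF X^2 .
\]
Also $\sum_{i=0}^n\E\ip X{A_i}=(n+\lambda)\nF X^2$. The terms with $\nF X^2$ cancel, and $\eta\le1/\lambda$.

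\emph{Proof of \eqref{eq:EC'}.}
With $V_i=XN(A_i)$, write
\[
B_i-X=R_i(A_i-V_i)+(R_i-\eta I)V_i+\eta(V_i-X).
\]
We bound $\E\nF{\tilde T_i^{1/2}(\cdot)}^2$ for each of the three terms, using Lemma~\ref{lem:barrier}(II),(III) and independence.

For the first term, $R_i\tilde T_iR_i\preceq R_i$ gives the bound $\eta\E\nF{A-XN}^2$. For the third term, $\tilde T_i\preceq\theta^{-1}T_i$ gives $\eta^2\theta^{-1}(J+1)^2\nF X^2$, and $\eta^2\theta^{-1}\le\lambda^{-2}$. For the second term, we use $R_i^{-1}=\eta^{-1}I+\sum_{j<i}(I-\tilde T_j)$ to obtain
\begin{align*}
\E(R_i-\eta I)R_i^{-1}(R_i-\eta I)&=\E R_i-2\eta I+\eta^2\E R_i^{-1}\\
&\preceq\eta^2\sum_{j<i}\E(I-\tilde T_j)\preceq n\eta^2\bigl(I-\E T_1+\eta\E T_1^2\bigr).
\end{align*}
The last matrix is positive semi-definite. Since $\tilde T_i\preceq R_i^{-1}$, the second term contributes at most $n\eta^2J^2\bigl(\ip X{X-\E A}+\eta\E\nF A^2\bigr)$. Summing over $i$ proves \eqref{eq:EC'}.
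\end{proof}

We return to $X=Q_*^{1/2}$, so that $\Phi(Y)=n\bigl(\V_n(Q_*)-\V_n(YY^*)\bigr)$.

\begin{corollary}\label{cor:shift}
Let $u_i=u(S_i)\in[0,\alpha(S_i)]$ have mean $\bar u<1$, and put $A_i'=A_i-u_iX$. For each $\lambda>0$ there is a random variable $D$ with $\E D\le n\lambda^{-1}\E\nF{A_1'-\E A_1'}^2$ such that, for all Hilbert--Schmidt $Y$,
\begin{equation}\label{eq:s1}
2\sum_i\bigl(\|Y^*A_i'\|_1-\ip X{A_i'}\bigr)-n(1-\bar u)\bigl(\nF Y^2-\nF X^2\bigr)\le D+\lambda\delta^2(Y,X).
\end{equation}
If $Y$ is aligned with $X$ and $r=\nF{Y-X}$, then
\begin{equation}\label{eq:s2}
\Phi(Y)\le D+(\lambda-n\bar u)r^2+2\ip X{Y-X}\sum_i(u_i-\bar u).
\end{equation}
\end{corollary}

\begin{proof}
Both sides of \eqref{eq:s1} depend only on $YY^*$, so we may take $Y$ aligned with $X$. Apply \eqref{eq:k1} and \eqref{eq:EC} to $A_i'/(1-\bar u)$, with $a_i=0$ and with $\lambda/(1-\bar u)$ in place of $\lambda$. Multiplying by $1-\bar u$ gives \eqref{eq:s1}. To get \eqref{eq:s2}, use
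\[
\|Y^*A_i\|_1\le\|Y^*A_i'\|_1+u_i\ip XY,\qquad\nF Y^2-\nF X^2=2\ip X{Y-X}+r^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mse}}

Optimality was shown in Section~\ref{sec:sharp}. If $\alpha=1$, then $S=Q_*$ almost surely and there is nothing to prove. Let $\alpha<1$ and $c=\alpha/2$. Apply Corollary~\ref{cor:shift} with $u_i=\alpha$ and $\lambda=nc$, so that $\E D\le\sigma^2/c$.

\paragraph{Proof of (B).}
The aligned root $Y$ of $\hat Q_n$ has $\Phi(Y)\ge0$. By \eqref{eq:s2}, $nc\,\dbw^2(\hat Q_n,Q_*)\le D$. Take expectations.

\paragraph{Proof of (A).}
Let $Y$ be a root of $Q_n$. Choose contractions $U_i$ with $\ip Y{A_iU_i}=\|Y^*A_i\|_1$. For every $Y'$,
\[
\V_n(Y'Y'^*)\le\frac1n\sum_i\nF{A_i}^2+\nF{Y'}^2-\frac2n\sum_i\ip{Y'}{A_iU_i},
\]
with equality at $Y'=Y$. Hence $Y$ minimizes the right-hand side, and so
\[
Y=\frac1n\sum_iA_iU_i,\qquad\V_n=\frac1n\sum_i\nF{A_i}^2-\nF Y^2 .
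\]
With $\bar A=n^{-1}\sum_iA_i$ we also have $\V_n\le n^{-1}\sum_i\nF{A_i-\bar A}^2$. Thus $\nF Y\ge\nF{\bar A}$, and
\begin{equation}\label{eq:low}
\E\nF Y^2\ge\nF X^2+\sigma^2/n .
\end{equation}

After division by $n$, inequality \eqref{eq:s1} reads
\[
\frac2n\sum_i\|Y'^*A_i'\|_1+2c\|Y'^*X\|_1-(1-c)\nF{Y'}^2\le H\qquad\text{for all }Y',
\]
where $H=D/n+\frac2n\sum_i\ip X{A_i'}-(1-3c)\nF X^2$. Note that
\begin{equation}\label{eq:EH}
\E H\le(1-c)\nF X^2+\sigma^2/(nc).
\end{equation}
Put $Y_1=n^{-1}\sum_iA_i'U_i$. For a unitary $U$, the choice $Y'=(Y_1+cXU)/(1-c)$ gives $\nF{Y_1+cXU}^2\le(1-c)H$. Taking the supremum over $U$,
\[
\nF{Y_1}^2+2c\|Y_1^*X\|_1+c^2\nF X^2\le(1-c)H .
\]
Now $Y=Y_1+2cX\bar U$, where $\bar U=n^{-1}\sum_iU_i$ is a contraction. Expanding $\ip Y{Y_1}$ in two ways, we find
\[
\nF Y^2-2c\|Y^*X\|_1\le\ip Y{Y_1}\le\nF{Y_1}^2+2c\|Y_1^*X\|_1 .
\]
Therefore
\[
c\,\dbw^2(Q_n,Q_*)+(1-c)\bigl(\nF Y^2-c\nF X^2\bigr)=\nF Y^2-2c\|Y^*X\|_1+c^2\nF X^2\le(1-c)H .
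\]
By \eqref{eq:low} and \eqref{eq:EH}, $c\,\E\dbw^2(Q_n,Q_*)\le(1-c)(1/c-1)\sigma^2/n$. This is (A). \qed

\section{Concentration of barycenters}

\subsection{Proof of Theorem~\ref{thm:conc}}

We may assume $\sigma>0$. Write $\hat r=\dbw(\hat Q_n,Q_*)$ and $\sigma_i=\dbw(S_i,Q_*)$. For $r>0$ let
\[
\Psi_r=\sup\bigl\{n\V_n(Q_*)-n\V_n(Q):\ \dbw(Q,Q_*)=r\bigr\}.
\]
Equivalently, $\Psi_r$ is the supremum of $\Phi(Y)$ over aligned $Y$ with $\nF{Y-X}=r$. The function $\V_n$ is convex, because the square root is operator concave. If $\hat r\ge r$, then the segment from $Q_*$ to $\hat Q_n$ contains a point at distance $r$ from $Q_*$. Hence
\begin{equation}\label{eq:loc}
\{\hat r\ge r\}\subset\{\Psi_r\ge0\}.
\end{equation}

\paragraph{The mean of $\Psi_r$.}
Apply \eqref{eq:k2} and \eqref{eq:EC} with $a_i=\alpha(S_i)$ and $\lambda=\sqrt{2n}\,\sigma/r$:
\[
\E\Psi_r\le2\sqrt{2n}\,\sigma r-\tfrac14nr^2\,\E\min(\alpha(S),1).
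\]
Next take $u_i=(\alpha(S_i)-1)_+$ in Corollary~\ref{cor:shift}. Here $\bar u<\ab\le1$. If $u_i>0$, then $\ip X{A_i'-X}=\tr(XA_i-\alpha(S_i)X^2)\ge0$. So in all cases $\nF{A_i'-X}^2+u_i^2\nF X^2\le\sigma_i^2$. Optimizing $\lambda$ in \eqref{eq:s2}, we get
\[
\E\Psi_r\le2r\sqrt n\Bigl(\bigl(\E\nF{A_1'-X}^2\bigr)^{1/2}+\nF X(\E u_1^2)^{1/2}\Bigr)-n\bar ur^2\le2\sqrt{2n}\,\sigma r-n\bar ur^2 .
\]
Since $\ab=\E\min(\alpha(S),1)+\bar u$, averaging the two bounds with weights $\frac45$ and $\frac15$ gives
\begin{equation}\label{eq:mean}
\E\Psi_r\le2\sqrt{2n}\,\sigma r-n\ab r^2/5 .
\end{equation}

\paragraph{The fluctuations of $\Psi_r$.}
We use a standard symmetrization of martingale differences; see \citet{MP} for related inequalities. The triangle inequality gives $|\dbw^2(Q,S_i)-\sigma_i^2-r^2|\le2r\sigma_i$ whenever $\dbw(Q,Q_*)=r$. So replacing $S_i$ by $Q_*$ changes $\Psi_r$ by at most $2r\sigma_i$. Given $S_1,\dots,S_{i-1}$, the $i$th martingale difference of $\Psi_r$ thus has the form $g(S_i)-\E g(S)$, with $|g(S_i)|\le2r\sigma_i$.

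Let $\varepsilon_i$ be independent random signs, and let $\psi$ be convex. Symmetrization and contraction give, for every real $z$,
\[
\E\psi\bigl(z+g(S_i)-\E g(S)\bigr)\le\E\psi\bigl(z+2\varepsilon_ig(S_i)\bigr)\le\E\psi(z+4r\varepsilon_i\sigma_i).
\]
Applying this for $i=n,\dots,1$, we obtain
\[
\E\psi\Bigl(\frac{\Psi_r-\E\Psi_r}{4r\sqrt n}\Bigr)\le\E\psi(\zeta_n),\qquad\zeta_n=\frac1{\sqrt n}\sum_i\varepsilon_i\sigma_i .
\]
Take $x>0$ and $r=20(\sigma+x)/(\ab\sqrt n)$. Then $-\E\Psi_r\ge4r\sqrt n\,x$ by \eqref{eq:mean}. By \eqref{eq:loc} and Markov's inequality, every convex nondecreasing $\psi\ge0$ with $\psi(x)>0$ satisfies
\begin{equation}\label{eq:tail}
\P\{\xi_n\ge x\}\le\frac{\E\psi(\zeta_n)}{\psi(x)},\qquad\text{where }\ \xi_n=\frac{\ab\sqrt n\,\hat r}{20}-\sigma .
\end{equation}

\paragraph{Proof of (A).}
Take $\psi(z)=(z-x/2)_+$ in \eqref{eq:tail} and integrate in $x$. For $p\ge2$ and $x_0>0$ this gives
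\begin{equation}\label{eq:ui}
\E(\xi_n)_+^p\le\frac{2^p}{p-1}\E(\zeta_n)_+^p,\qquad\E(\xi_n-x_0)_+^2\le4\E(\zeta_n-x_0/2)_+^2 .
\end{equation}
The inequalities of Khintchine and Minkowski give $\|\zeta_n\|_{L^p}\le\sqrt{p-1}\,\|\sigma_1\|_{L^p}$. Since $\sigma\le\|\sigma_1\|_{L^p}$, the first bound in \eqref{eq:ui} proves (A). The second is used in Appendix~\ref{app:clt}.

\paragraph{Proof of (B).}
The hypothesis gives $\E\sigma_1^{2k}\le k!K^{2k}$. Since $k!/(2k)!\le1/(2^kk!)$, we get $\E e^{s\zeta_n}\le e^{s^2K^2/2}$ for all real $s$. Use \eqref{eq:tail} with $x=Kt$ and $\psi(z)=e^{tz/K}$.

\paragraph{Proof of (C).}
Put $\beta_n=\nF{n^{-1}\sum_i(A_i-X)}$. Let $\Psi_r'$ be the supremum of $\sum_i\rho_i(Y)$ over aligned $Y$ with $\nF{Y-X}=r$. By \eqref{eq:hug}, $|\Psi_r+nr^2-\Psi_r'|\le2nr\beta_n$. Let $r\ge100\sigma/(\ab\sqrt n)$. Then \eqref{eq:mean} gives
\[
\E\Psi_r'\le nr^2(1-\ab/5)+5\sqrt n\,\sigma r\le nr^2(1-3\ab/20).
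\]
If $\Psi_r\ge0$ and $\beta_n\le\ab r/20$, it follows that $\Psi_r'\ge\E\Psi_r'+n\ab r^2/20$.

We have $0\le\rho_i\le(r+\sigma_i)^2-(r-\sigma_i)^2\le4rb$. A supremum $\Theta$ of sums of independent $[0,1]$-valued variables is self-bounding. It therefore satisfies $\P\{\Theta\ge\E\Theta+x\}\le\exp\bigl(-x^2/(2\E\Theta+2x/3)\bigr)$ \citep[Theorem 6.12]{BLM}. Applying this to $\Psi_r'/(4rb)$ gives
\[
\P\{\hat r\ge r\}\le\P\{\beta_n>\ab r/20\}+\exp\bigl(-n\ab^2r/(3200\,b)\bigr).
\]
By Bousquet's inequality \citep[Theorem 12.5]{BLM}, with probability at least $1-e^{-t^2}$ the variable $\beta_n$ is at most an absolute constant times $(\sigma+\|\bm\Sigma\|^{1/2}t)/\sqrt n+bt^2/n$. Choose $r$ equal to the bound in (C), with $\mathtt C$ large enough. \qed

\subsection{Constrained barycenters}

\begin{proof}[Proof of Corollary~\ref{cor:constr}]
Here $\bar T\succ0$. The gradient of $\V$ at $Q_*$ is $I-\bar T$, so $\ip{I-\bar T}{Q-Q_*}\ge0$ on $\mathcal K$. Put
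\[
Q^\circ=\bar T^{1/2}Q\bar T^{1/2},\qquad S^\circ=\bar T^{-1/2}S\bar T^{-1/2}.
\]
The optimal map from $Q_*^\circ$ to $S^\circ$ is $\bar T^{-1/2}T\bar T^{-1/2}$, which has mean $I$. So $Q_*^\circ$ is the unconstrained barycenter of $S^\circ$, and $\alpha(S^\circ)=\lambda_{\min}(\bar T^{-1}T)$. The change of variables preserves the term $\|Y^*A\|_1$ in \eqref{eq:proc}. Hence the empirical variance $\V_n^\circ$ of the transformed sample satisfies
\[
\V_n^\circ(Q_n^\circ)-\V_n^\circ(Q_*^\circ)=\V_n(Q_n)-\V_n(Q_*)-\ip{I-\bar T}{Q_n-Q_*}\le0 .
\]
Thus $Q_n^\circ$ is a near-barycenter. With $m=\lambda_{\min}(\bar T)$, formula \eqref{eq:proc} gives
\[
\dbw(Q_n,Q_*)\le m^{-1/2}\dbw(Q_n^\circ,Q_*^\circ),\qquad\dbw(S^\circ,Q_*^\circ)\le m^{-1/2}\nF{(T-\bar T)Q_*^{1/2}}.
\]
Apply the two theorems to the transformed sample.
\end{proof}

\subsection{Bias and central limit theorem for $\V_n$}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
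The bias is the mean of the nonnegative variable $\V_n(Q_*)-\V_n$. Suppose first that Assumption~\ref{asm} holds. By \eqref{eq:k1} and \eqref{eq:EC}, optimized in $\lambda$,
\[
\V_*-\E\V_n\le2\sigma\bigl(\E\dbw^2(Q_n,Q_*)/n\bigr)^{1/2}.
\]
The triangle inequality gives $\dbw(Q_n,Q_*)\le\V_n^{1/2}+\V_n(Q_*)^{1/2}\le2\V_n(Q_*)^{1/2}$. This proves the bound $4\sigma^2/\sqrt n$. Theorem~\ref{thm:conc}(A) gives instead the bound $120\sigma^2/(\ab n)$. In particular $\V_n=\V_n(Q_*)+O_\P(1/n)$, and the limit theorem follows from the classical one.

For general $\P$, take finite-rank projections $P_k\uparrow I$ with $\tr P_k\le k$, and put $S^{(k)}=P_kSP_k+k^{-2}P_k$. Replacing $Q$ by $P_kQP_k$ does not increase $\dbw(Q,S^{(k)})$. So both variances of $S^{(k)}$ may be computed on the range of $P_k$, where Assumption~\ref{asm} holds. Passing from $S$ to $S^{(k)}$ changes $\V_*^{1/2}$ and $(\E\V_n)^{1/2}$ by at most $(\E\dbw^2(S,S^{(k)}))^{1/2}$, which tends to zero by dominated convergence. The bound $4\V_*/\sqrt n$ therefore holds for $\P$. The lower bound was proved in Section~\ref{sec:cliff}.
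\end{proof}

\section{Proof of the central limit theorem}\label{app:clt}

\subsection{Properties of $\bm F$}

Put $\Lambda=XA$ and $Z=\Lambda^{1/2}$. Let $\mathcal N_Z$ be the Hilbert--Schmidt closure of $\{Z\Omega:\Omega^*=-\Omega\text{ bounded}\}$, and let $\bm\Pi_Z$ be the orthogonal projector onto it. Define $\mathcal N_X$ in the same way. Then $\mathcal T=\mathcal N_X^\perp$. The polarized form of \eqref{eq:F} is
\begin{equation}\label{eq:Fbil}
\ip{XM'}{\bm F(XM)}=\E\ip{ZM'}{ZM-\bm\Pi_Z(ZM)}.
\end{equation}
Since $\E\Lambda=X^2$, we have $\E\ip{ZM'}{ZM}=\ip{XM'}{XM}$. The operators $XM$ are dense, so $\bm F$ extends to a positive contraction on the Hilbert--Schmidt space. It vanishes on $\mathcal N_X$, and hence it preserves $\mathcal T$. Finally, $\Lambda\succeq\alpha(S)X^2$ shows that \eqref{eq:F} is at least $\ab\operatorname{dist}^2(XM,\mathcal N_X)$. Thus $\bm F\succeq\ab$ on $\mathcal T$.

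\begin{lemma}\label{lem:diff}
Let $M$ be bounded and $\Gamma=XM$. For $t>0$ with $k_t=t\|M\|<1$, let $X_t=X+t\Gamma$, and let $A_t$ be the root of $S$ aligned with $X_t$. Then
\begin{enumerate}
\item[(I)] $(1-k_t)\E X_t^*A_t\preceq X_t^*X_t$ and $(1+k_t)X_t^*A_t\succeq\alpha(S)X_t^*X_t$;
\item[(II)] as $t\to0$, $\E\nF{A_t-A}^2\to0$ and $t^{-1}(\E A_t-X_t)\to-\bm F\Gamma$ in $\nF\cdot$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=I+tM$, so that $X_t=XL$ and $\Lambda_t:=X_t^*A_t=(L^*\Lambda^2L)^{1/2}$. We have $(L^*\Lambda L)^2=L^*\Lambda(LL^*)\Lambda L$ and $(1-k_t)^2I\preceq LL^*\preceq(1+k_t)^2I$. Monotonicity of the square root gives
\[
(1-k_t)\Lambda_t\preceq L^*\Lambda L\preceq(1+k_t)\Lambda_t,
\]
and (I) follows.

The operator $\Lambda L$ and its adjoint have kernels of equal dimension. So $\Lambda L=U_t\Lambda_t$ for some unitary $U_t$, and $A_t=AU_t$. This $U_t$ minimizes $\nF{Z(L-U)}$ over all unitaries $U$. Put $W_t=Z(U_t-I)/t$. Comparison with $U=I$, and with $U=e^{t\Omega}$ for $\Omega^*=-\Omega$, gives
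\begin{equation}\label{eq:W}
\nF{W_t}\le2\nF{ZM},\qquad\limsup_{t\to0}\nF{ZM-W_t}\le\operatorname{dist}(ZM,\mathcal N_Z).
\end{equation}

Let $W$ be a weak limit point of $W_t$ as $t\to0$. We claim that $W\in\mathcal N_Z$. The identity $(Z+tW_t)(Z+tW_t)^*=Z^2$ gives $WZ+ZW^*=0$. Work in an eigenbasis of $Z$, with eigenvalues $z_j$. Then $W_{jk}=0$ whenever $z_j=0$. Define $\Omega_{jk}=W_{jk}/z_j$ if $z_j>0$, $\Omega_{jk}=-\overline{\Omega_{kj}}$ if $z_j=0<z_k$, and $\Omega_{jk}=0$ otherwise. This array is skew-adjoint, and $W_{jk}=z_j\Omega_{jk}$. So all finite sections of $W$ lie in $\mathcal N_Z$, which proves the claim.

By \eqref{eq:W} and weak lower semicontinuity of the norm, $W=\bm\Pi_Z(ZM)$ and $W_t\to W$ in norm. Dominated convergence gives $\E\nF{W_t-W}^2\to0$. For bounded $M'$, formula \eqref{eq:Fbil} now yields
\[
\bigl|\ip{XM'}{t^{-1}(\E A_t-X_t)+\bm F\Gamma}\bigr|=\bigl|\E\ip{ZM'}{W_t-W}\bigr|\le\nF{XM'}\bigl(\E\nF{W_t-W}^2\bigr)^{1/2}.
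\]
This proves the second part of (II). Finally, $X(A_t-A)=tZW_t\to0$ and $\nF{A_t}=\nF A$. Hence $A_t\to A$ weakly, and therefore in norm. Dominated convergence gives the first part.
\end{proof}

\subsection{Central limit theorem for $Q_n$}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Put $t=n^{-1/2}$ and $\Gamma_n=t\sum_i\bm F^{-1}(A_i-X)$. By the central limit theorem in the Hilbert space $\mathcal T$, $\Gamma_n\rightharpoonup\Gamma_\infty$. The main step is to prove that
\begin{equation}\label{eq:lin}
\Delta_n:=\sqrt n\,\delta\bigl(Q_n^{1/2},X+t\Gamma_n\bigr)\to0\quad\text{in probability}.
\end{equation}

Fix $\Gamma=XM\in\mathcal T$ with $M$ bounded, and use the notation of Lemma~\ref{lem:diff}. Let $A_{t,i}$ be the root of $S_i$ aligned with $X_t$. Part (II) of that lemma and Chebyshev's inequality give
\begin{equation}\label{eq:grad}
t\sum_i(A_{t,i}-X_t)=\bm F(\Gamma_n-\Gamma)+o_\P(1).
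\end{equation}

Define $\varepsilon>0$ by $3\varepsilon=\E\frac{\alpha(S)}{1+\alpha(S)}$. By part (I), Lemma~\ref{lem:key} applies to the base point $X_t$ and the operators $(1-k_t)A_{t,i}$, with $a_i=\frac{1-k_t}{1+k_t}\alpha(S_i)$. Take $\lambda=\varepsilon n$. Then $h/n\to3\varepsilon$ in probability. For every uniformly bounded $N=N(S)$, inequality \eqref{eq:EC'} and part (II) give
\[
\limsup_n\E C'\le3\varepsilon^{-1}\E\nF{A-XN}^2 .
\]
Let $P_k$ project onto the first $k$ eigenvectors of $X$. The choice $N=X^{-1}P_kA\,\mathbf 1\{\nF A\le k\}$ with $k\to\infty$ shows that $\E C'\to0$.

Let $Y$ be the root of $Q_n$ aligned with $X_t$, and let $r=\nF{Y-X_t}$. Write \eqref{eq:hug} for the base point $X_t$ and the roots $A_{t,i}$. Its left-hand side is nonnegative, because $Q_n$ minimizes $\V_n$. Since $\rho_i$ is positively homogeneous in $A_i$, inequality \eqref{eq:k3} gives
\[
0\le2r\Bigl\|\sum_i(A_{t,i}-X_t)\Bigr\|_F-nr^2+\frac{(n+\lambda-h)r^2+4r\sqrt{(n+\lambda)C'}}{1-k_t}.
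\]
With probability tending to one, the total coefficient of $r^2$ is at most $-\varepsilon n$. By \eqref{eq:grad}, $\sqrt n\,r\le2\varepsilon^{-1}\nF{\Gamma_n-\Gamma}+o_\P(1)$. The triangle inequality then yields
\[
\Delta_n\le(1+2/\varepsilon)\nF{\Gamma_n-\Gamma}+o_\P(1).
\]
This holds simultaneously for any finite set of such $\Gamma$. These $\Gamma$ are dense in $\mathcal T$, since they include all compressions $P_k\Gamma'P_k$ of elements $\Gamma'\in\mathcal T$. The sequence $\Gamma_n$ is tight. Choosing a fine finite net of a compact set of high probability proves \eqref{eq:lin}.

\emph{Proof of (A).}
Formula \eqref{eq:proc} implies $\|Q-Q'\|_1\le(\sqrt{\tr Q}+\sqrt{\tr Q'})\,\dbw(Q,Q')$. So \eqref{eq:lin} gives
\[
\sqrt n(Q_n-Q_*)=\Gamma_nX+X\Gamma_n^*+o_\P(1)
\]
in trace norm. The map $\Gamma\mapsto\Gamma X+X\Gamma^*$ is continuous from $\nF\cdot$ to $\|\cdot\|_1$, and (A) follows.

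\emph{Proof of (B).}
If $\Gamma=P_k\Gamma P_k\in\mathcal T$, then $X+t\Gamma$ is aligned with $X$ for small $t$, so $\delta(X+t\Gamma,X)/t=\nF\Gamma$. The maps $\Gamma\mapsto\delta(X+t\Gamma,X)/t$ are $1$-Lipschitz. They therefore converge to $\nF\Gamma$ uniformly on compact subsets of $\mathcal T$. With \eqref{eq:lin}, this gives $\sqrt n\,\dbw(Q_n,Q_*)=\nF{\Gamma_n}+o_\P(1)$.

The variables $\zeta_n$ converge in law to $\mathcal N(0,\sigma^2)$ and have second moment $\sigma^2$. So $\zeta_n^2$ is uniformly integrable. By the second bound in \eqref{eq:ui}, so is $n\,\dbw^2(Q_n,Q_*)$. Its mean therefore converges to $\E\nF{\Gamma_\infty}^2=\tr\bm\Xi\le\sigma^2/\ab^2$.
\end{proof}

\end{document}
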